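\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\title{Multiple choosability just above the ratio two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Suppose that every vertex $v$ of a graph $G$ carries a finite set $S(v)$ of
colors, called its {\em list}. A {\em $b$-fold choice} from these lists
consists of $b$-element subsets $C(v)\subseteq S(v)$ such that adjacent
vertices receive disjoint subsets. For $a\geq b$, we call $G$
{\em $(a:b)$-choosable} if a $b$-fold choice exists whenever all the lists
have size $a$. The term {\em $k$-choosable} means $(k:1)$-choosable.

These notions go back to Erd\H{o}s, Rubin and Taylor~\cite{ERT}, who raised
the following question:
\begin{quote}
Is every $(a:b)$-choosable graph also $(am:bm)$-choosable?
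\end{quote}
For $a<2b$ the answer is positive, since the graph has no edges. At $a=2b$,
Gutner~\cite{G} proved that $2$-choosable graphs are $(4:2)$-choosable, and
that for odd $b$ every $(2b:b)$-choosable graph is $2$-choosable. Tuza and
Voigt~\cite{TV} showed that $2$-choosable graphs are $(2m:m)$-choosable for
all $m$. Together these results give the following.
\begin{theo}[\cite{G,TV}]
\label{known}
If $b$ is odd, then every $(2b:b)$-choosable graph is $(2bm:bm)$-choosable
for all $m\geq 1$.
\end{theo}

The first negative answer is due to Dvo\v{r}\'ak, Hu and Sereni~\cite{DHS},
who found a $4$-choosable graph which is not $(8:2)$-choosable. Gu and
Xu~\cite{GX} and Hu and Li~\cite{HL} recently gave counterexamples for $b=1$
and all $a\geq 3$, $m\geq 2$. For general $b$, a counterexample is constructed
in~\cite{HL} provided that
$$
a\geq (6m\eta)^{\eta+3},\qquad\mbox{where }
\eta=4b+\left\lceil \frac{4b}{m-1}\right\rceil .
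$$
All these examples have $a/b\geq 3$, and they leave open whether the positive
answer at $a=2b$ persists for somewhat longer lists. Our main theorem gives
counterexamples at ratios arbitrarily close to $2$.
\begin{theo}
\label{main}
Let $n\geq 3$ be an integer, and suppose that
$\frac{a}{b}=\frac{c}{d}=2+\frac{1}{n}$. If $d$ does not divide $b$, then
there is a graph of girth $2n+1$ which is $(a:b)$-choosable but not
$(c:d)$-choosable.
\end{theo}
In particular, one color beyond $2b$ is enough.
\begin{coro}
\label{plusone}
For all $b\geq 3$ and $m\geq 2$ there is a $(2b+1:b)$-choosable graph which is
not $((2b+1)m:bm)$-choosable.
\end{coro}
For odd $b$, this determines exactly where the implication first fails, and
shows that theorem~\ref{known} is sharp.
\begin{coro}
\label{sharp}
Let $b$ be odd and $m\geq 2$. The smallest $a$ for which some
$(a:b)$-choosable graph is not $(am:bm)$-choosable is $a=2b+1$.
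\end{coro}

A second question in~\cite{ERT} is whether $(a:b)$-choosability implies
$(c:d)$-choosability when $c/d>a/b$. Gutner~\cite{G} answered it in the
negative, with $a/b$ any integer at least $3$ and $b$ large. Counterexamples
for a prescribed pair $(a,b)$ appear in~\cite{GX,HL}, again with $a/b\geq 3$.
The next theorem provides them for every pair $(a,b)$ of theorem~\ref{main}.
\begin{theo}
\label{slack}
Let $\frac{a}{b}=2+\frac{1}{n}$, where $n\geq 3$ is an integer. There exist
$\epsilon>0$ and $d_0$ such that, whenever $d\geq d_0$ and
$d\leq c\leq(\frac{a}{b}+\epsilon)d$, some $(a:b)$-choosable graph is not
$(c:d)$-choosable.
\end{theo}

The proofs work with the colors that a vertex does {\em not} use. Put
$e=a-2b$. A vertex with a precolored neighbor has $b+e$ colors left, so it
only has to decide which $e$ of them to omit. If $b=ne$, then a path of length
$2n-1$ between two such vertices asks for the two omitted sets to be disjoint,
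up to a renaming of the colors which depends on the lists along the path. We
therefore need an auxiliary graph that can be colored under every renaming.

The appropriate notion is correspondence coloring, introduced by Dvo\v{r}\'ak
and Postle~\cite{DP} and extended to multiple colorings in~\cite{BKZ}. A
{\em correspondence} on a graph $H$ consists of lists $S(v)$ and, for every
edge $uv$, a matching (not necessarily perfect) between $S(u)$ and $S(v)$. An
{\em $e$-fold coloring} of the correspondence consists of $e$-element subsets
$D(v)\subseteq S(v)$ such that for no edge $uv$ is a color of $D(u)$ matched
to a color of $D(v)$. For a function $f$ from $V(H)$ to the positive integers,
we say that $H$ is {\em $(f,e)$-robust} if every correspondence with
$|S(v)|=f(v)e$ for all $v$ has an $e$-fold coloring. Given lists $T$, we write
$T^t$ for the lists obtained by replacing each color by $t$ copies of it.
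\begin{theo}
\label{core}
Let $e$ and $g$ be positive integers such that $g$ does not divide $e$. There
exist a graph $H$ and a function $f:V(H)\to\{1,2,3,4\}$ with the following
properties.
\begin{enumerate}
\item
$H$ is $(f,e)$-robust.
\item
There are lists $T(v)$ of size $f(v)g$, using $4g$ colors in all, such that
for every $t\geq 1$ the graph $H$ has no $tg$-fold choice from $T^t$.
\end{enumerate}
\end{theo}

Our results fall short of a classification of all pairs $(a,b)$. They say
nothing about the ratio $5/2$, about ratios strictly between $2$ and $3$ which
are not of the form $2+1/n$, or about $a=2b$ with $b$ even.

\section{A construction from Kneser graphs}

This section contains the proof of theorem~\ref{core}. Hu and Li~\cite{HL}
used Kneser graphs to guarantee that two nonadjacent vertices can share a
color, and we follow that idea. Our graph tests every edge of a Kneser graph
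separately, and then adds up the colors saved by the tests. The first lemma is
a special case of a result of Stahl~\cite{St}. We include its short proof.
\begin{lemma}
\label{kneser}
Let $X$ and $S$ be sets with $|X|=3g$ and $|S|=3e$. Suppose that an $e$-subset
$R_A$ of $S$ is given for every $g$-subset $A$ of $X$. If $g$ does not divide
$e$, then there are disjoint $A$ and $B$ with $R_A\cap R_B\neq\emptyset$.
\end{lemma}
{\bf Proof}\,
We use the Erd\H{o}s--Ko--Rado theorem with its equality case~\cite{EKR,HM}:
if $N>2g$, an intersecting family of $g$-subsets of an $N$-set has at most
$\binom{N-1}{g-1}$ members, and equality holds only for the family of all
$g$-subsets containing a fixed element.

Assume that no such $A$ and $B$ exist. Then for each $\alpha\in S$ the family
${\cal F}_\alpha=\{A:\alpha\in R_A\}$ is intersecting, and so has at most
$\binom{3g-1}{g-1}=\frac13\binom{3g}{g}$ members. The sizes of these $3e$
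families add up to $e\binom{3g}{g}$, so equality holds for all of them. Hence
${\cal F}_\alpha$ consists of the $g$-subsets containing some element
$i(\alpha)\in X$. Let $\mu(i)$ be the number of $\alpha$ with $i(\alpha)=i$.
Then $\sum_{i\in A}\mu(i)=|R_A|=e$ for every $A$. Comparing two sets $A$ which
differ in one element, we see that $\mu$ is constant. Thus $g$ divides $e$, a
contradiction. $\Box$

\medskip
When part of a correspondence has been colored, a color in the list of an
uncolored vertex is {\em blocked} if it is matched to a color chosen at a
neighbor, and {\em available} otherwise. Each colored neighbor blocks at most
$e$ colors. The next lemma carries spare colors along a path of length two.
\begin{lemma}
\label{link}
Consider a correspondence on a path $p,u,s$ with $|S(p)|=e+k$ and $|S(u)|=2e$,
where $0\leq k\leq e$. There is a set $Z\subseteq S(s)$ with $|Z|\leq e-k$
such that every $e$-subset $D(s)$ of $S(s)-Z$ extends to an $e$-fold coloring
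of the path.
\end{lemma}
{\bf Proof}\,
At most $e+k$ colors of $S(u)$ are matched to $S(p)$. Let $U$ consist of $e-k$
colors of $S(u)$ which are not, and let $Z$ be the set of colors of $S(s)$
matched to $U$. An $e$-subset $D(s)$ of $S(s)-Z$ blocks no color of $U$, and
at most $e$ of the $e+k$ colors of $S(u)-U$. Form $D(u)$ from $U$ and $k$
available colors of $S(u)-U$. This blocks at most $k$ colors of $S(p)$, and
$e$ colors remain for $p$. $\Box$

\medskip
\noindent
{\bf Proof of Theorem~\ref{core}}\,
Fix a set $X$ of size $3g$. A {\em cell} is the following graph.
\begin{itemize}
\item
It has a vertex $x$ with $f(x)=3$.
\item
For every $g$-subset $A$ of $X$, it has a vertex $y_A$ adjacent to $x$ and a
vertex $y'_A$ adjacent to $y_A$. We put $f(y_A)=f(y'_A)=2$.
\item
For every unordered pair $\{A,B\}$ of disjoint $g$-subsets of $X$, it has three
more vertices. The vertex $w_{AB}$ is adjacent to $y'_A$ and $y'_B$. The
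vertex $z_{AB}$ is adjacent to $x$ and $w_{AB}$. The vertex $r_{AB}$ is
adjacent to $x$, $w_{AB}$ and $z_{AB}$. We put $f(w_{AB})=f(z_{AB})=3$ and
$f(r_{AB})=4$.
\end{itemize}
Take $e$ disjoint cells, and enumerate the pairs $(z_{AB},r_{AB})$ of all of
them as $(z_1,r_1),\ldots,(z_M,r_M)$. To obtain $H$, add a new path
$$
s_0,\;u_1,\;s_1,\;u_2,\;s_2,\;\ldots,\;u_M,\;s_M,\;s_{M+1},
$$
and join $s_i$ to $r_i$ for $1\leq i\leq M$. Put $f(s_0)=f(s_{M+1})=1$, and
$f(u_i)=2$, $f(s_i)=3$ for $1\leq i\leq M$.

\medskip
\noindent
{\bf Property 1:}\,
Consider a correspondence on $H$ with $|S(v)|=f(v)e$. Enlarging a matching only
adds constraints. We may therefore assume that the matchings on the edges
$y_Ay'_A$, $xz_{AB}$ and $w_{AB}z_{AB}$ are perfect.

In each cell we first color $x$, then all the $y_A$, then all the $y'_A$, and
then all the $w_{AB}$. When its turn comes, such a vertex $v$ has at most
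$f(v)-1$ colored neighbors, and hence at least $e$ available colors. However
the choices are made, every $z_{AB}$ is left with at least $e$ available
colors, and every $r_{AB}$ with at least $2e$. We claim that the choices can be
made so that one $z_{AB}$ of the cell is left with at least $e+1$.

For every $A$, at most $2e$ colors of $S(x)$ are matched to $S(y_A)$. Let $R_A$
consist of $e$ colors of $S(x)$ which are not. By lemma~\ref{kneser}, there are
disjoint $A$ and $B$ and a color $\alpha\in R_A\cap R_B$. Let
$\zeta\in S(z_{AB})$ be matched to $\alpha$, and let $\gamma\in S(w_{AB})$ be
matched to $\zeta$. For $I\in\{A,B\}$, let $\gamma_I\in S(y'_I)$ be the color
matched to $\gamma$, or an arbitrary color of $S(y'_I)$ if there is none. Let
$\delta_I\in S(y_I)$ be the color matched to $\gamma_I$.

At most two colors of $S(x)$ are matched to $\delta_A$ or $\delta_B$, and
$\alpha$ is not one of them. Since $3e-2\geq e$, we can choose $D(x)$ so that it
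contains $\alpha$ and avoids these colors. Then $\delta_I$ is available at
$y_I$, and we include it in $D(y_I)$, for both $I=A$ and $I=B$. This blocks
$\gamma_I$, so $\gamma_I\notin D(y'_I)$. Consequently $\gamma$ is available at
$w_{AB}$, and we include it in $D(w_{AB})$. Now $\zeta$ is blocked by both $x$
and $w_{AB}$. Hence at most $2e-1$ colors of $S(z_{AB})$ are blocked, which
proves the claim.

After doing this in all $e$ cells, we have numbers $k_1,\ldots,k_M\in\{0,1\}$
with sum $e$ such that $z_i$ has at least $e+k_i$ available colors. Reduce the
list of $z_i$ to $e+k_i$ available colors, and the list of $r_i$ to $2e$
available colors. It remains to color the tree formed by the uncolored vertices.

For $0\leq i\leq M$, let $H_i$ be the subtree induced by $s_0$ and the vertices
$z_j,r_j,u_j,s_j$ with $1\leq j\leq i$. Put $h_i=k_1+\cdots+k_i$, so that
$h_0=0$ and $h_i\leq e$. We show by induction that there is a set
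$W_i\subseteq S(s_i)$ of size $e+h_i$, every $e$-subset of which extends to an
$e$-fold coloring of $H_i$. For $i=0$ take $W_0=S(s_0)$. For $i\geq 1$, apply
lemma~\ref{link} to the path $s_{i-1},u_i,s_i$ with the list $W_{i-1}$ at
$s_{i-1}$, and also to the path $z_i,r_i,s_i$. After removing the two resulting
sets $Z$ from $S(s_i)$, at least
$$
3e-(e-h_{i-1})-(e-k_i)=e+h_i
$$
colors remain. Any $e+h_i$ of them can serve as $W_i$.

Finally, $|W_M|=2e$. Give $s_{M+1}$ its whole list. At least $e$ colors of $W_M$
stay available, and the coloring can be completed.

\medskip
\noindent
{\bf Property 2:}\,
Regard $X$ as a set of colors. Let $Y$ be a set of $g$ further colors, and let
$X_1,X_2$ be disjoint $g$-subsets of $X$. In every cell put
$$
T(x)=T(w_{AB})=T(z_{AB})=X,\qquad T(y_A)=T(y'_A)=X-A,\qquad T(r_{AB})=X\cup Y.
$$
On the added path put
$$
T(s_0)=T(s_{M+1})=X_1,\qquad T(u_i)=X_1\cup X_2,\qquad
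T(s_i)=X_1\cup X_2\cup Y\quad(1\leq i\leq M).
$$
These lists have the required sizes.

Suppose that $D$ is a $g$-fold choice from $T$, and consider one cell. The sets
$D(y_A)$ and $D(y'_A)$ partition $X-A$, and $D(x)$ is disjoint from $D(y_A)$.
Therefore
$$
D(x)-A\subseteq D(y'_A).
$$
If $A$ and $B$ are disjoint, this gives $D(x)\subseteq D(y'_A)\cup D(y'_B)$, so
$D(w_{AB})$ is disjoint from $D(x)$. It follows that $D(x)$, $D(w_{AB})$ and
$D(z_{AB})$ partition $X$, and hence $D(r_{AB})=Y$.

We have $D(s_0)=X_1$. If $1\leq i\leq M$ and $D(s_{i-1})=X_1$, then
$D(u_i)=X_2$, and since $D(r_i)=Y$ we get $D(s_i)=X_1$. Thus
$D(s_M)=X_1=D(s_{M+1})$, a contradiction. The same argument applies to a
$tg$-fold choice from $T^t$, with each of $X,Y,A,B,X_1,X_2$ replaced by the set
of all copies of its colors. $\Box$

\section{Choosability of paths}

We need to know when sets chosen at the two ends of a path of odd length can be
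extended to its interior. For equal lists this is the familiar description of
walks in Kneser graphs. Related extension results for arbitrary lists appear
in~\cite{AGT}.
\begin{lemma}
\label{walk}
Let $C_0,\ldots,C_{2j+1}$ be $b$-subsets of a set of size $2b+e$, where
consecutive subsets are disjoint. Then $|C_0\cap C_{2j+1}|\leq je$.
\end{lemma}
{\bf Proof}\,
Both $C_{2i}$ and $C_{2i+2}$ lie in the complement of $C_{2i+1}$, which has size
$b+e$. Hence $|C_{2i}-C_{2i+2}|\leq e$, and so $|C_0-C_{2j}|\leq je$. The set
$C_0\cap C_{2j+1}$ is contained in $C_0-C_{2j}$. $\Box$
\begin{lemma}
\label{path}
Let $v_0,\ldots,v_{2j+1}$ be a path whose lists all have size $2b+e$, where
$e\geq 1$. There is a bijection $\pi:S(v_0)\to S(v_{2j+1})$ with the following
property. Any two $b$-subsets $C\subseteq S(v_0)$ and
$C'\subseteq S(v_{2j+1})$ with $|\pi(C)\cap C'|\leq je$ extend to a $b$-fold
choice on the path.
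\end{lemma}
{\bf Proof}\,
Choose bijections $\pi_i:S(v_{i-1})\to S(v_i)$ which fix every color common to
the two lists, and let $\pi$ be their composition. If a subset of $S(v_i)$ is
disjoint from the image under $\pi_i$ of a subset of $S(v_{i-1})$, then the two
subsets are themselves disjoint. We may therefore identify all the lists by
means of the $\pi_i$, and assume that they are equal and that $\pi$ is the
identity.

There are $e+|C\cap C'|$ colors outside $C\cup C'$. Start from $C_0=C$, and
replace the colors of $C\cap C'$ by colors outside $C\cup C'$, at most $e$ at a
time. In $j$ steps we obtain $b$-sets $C_0,C_2,\ldots,C_{2j}$ such that
$|C_{2i}\cup C_{2i+2}|\leq b+e$ and $C_{2j}\cap C'=\emptyset$. For $0\leq i<j$,
let $C_{2i+1}$ consist of $b$ colors outside $C_{2i}\cup C_{2i+2}$. Together
with $C_{2j+1}=C'$, these sets form the required choice. $\Box$

\section{Counterexamples with ratio close to two}

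We now convert the graph of theorem~\ref{core} into the graph of
theorem~\ref{main}. Throughout the section $n\geq 3$, $H$ is a graph, and $f$ is
a function from $V(H)$ to $\{1,\ldots,n+1\}$.

Replace every edge of $H$ by a path of length $2n-1$. At every $v\in V(H)$
attach $n+1-f(v)$ pendant paths of length $2n-2$, and denote the far end of the
$i$th of them by $v^i$. Call the resulting graph $J$. The vertices of $H$ and
the vertices $v^i$ are the {\em exposed} vertices of $J$.

The graph $G_N$ consists of $N$ disjoint copies of $J$ and $n+1$ new, pairwise
nonadjacent vertices $p_0,\ldots,p_n$. In every copy, each $v\in V(H)$ is joined
to $p_0$, and each $v^i$ is joined to $p_i$. Thus an exposed vertex has exactly
one neighbor among $p_0,\ldots,p_n$, and the other vertices of $J$ have none.
For $1\leq i\leq n+1-f(v)$, a path of length $2n-1$ leads from $p_i$ through
$v^i$ to $v$.
\begin{lemma}
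\label{upper}
If $H$ is $(f,e)$-robust, then $G_N$ is $((2n+1)e:ne)$-choosable for every $N$.
\end{lemma}
{\bf Proof}\,
Put $b=ne$, and let lists of size $2b+e$ be given. Choose the $b$-sets
$C(p_0),\ldots,C(p_n)$ arbitrarily from their lists. It suffices to extend this
choice to one copy of $J$. We apply lemma~\ref{path} with $j=n-1$, so that
$je=b-e$.

For $v\in V(H)$, choose $K(v)\subseteq S(v)-C(p_0)$ of size $b+e=(n+1)e$. For
$1\leq i\leq n+1-f(v)$, let $\pi_{v,i}:S(p_i)\to S(v)$ be the bijection of
lemma~\ref{path} for the path from $p_i$ through $v^i$ to $v$. Since
$|\pi_{v,i}(C(p_i))|=b$, there is an $e$-subset $Q_i(v)$ of $K(v)$ disjoint from
$\pi_{v,i}(C(p_i))$. Choose
$$
S'(v)\subseteq K(v)-\bigcup_i Q_i(v),\qquad |S'(v)|=f(v)e .
$$

For every edge $uv$ of $H$, taken in one fixed direction, let
$\pi_{uv}:S(u)\to S(v)$ be the bijection of lemma~\ref{path} for the path
replacing $uv$. Choose a bijection $\sigma_{uv}:K(u)\to K(v)$ which agrees with
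$\pi_{uv}$ on all the colors of $K(u)$ that $\pi_{uv}$ maps into $K(v)$. Match
$\alpha\in S'(u)$ to $\sigma_{uv}(\alpha)$ whenever the latter belongs to
$S'(v)$. This defines a correspondence on $H$ with the lists $S'$. By assumption
it has an $e$-fold coloring $D$. Put
$$
C(v)=K(v)-D(v)\qquad\mbox{for all } v\in V(H).
$$
Each $C(v)$ has size $b$ and is disjoint from $C(p_0)$.

Since $C(v)$ contains $Q_i(v)$, we have $|\pi_{v,i}(C(p_i))\cap C(v)|\leq b-e$.
For an edge $uv$ of $H$, the sets $\sigma_{uv}(D(u))$ and $D(v)$ are disjoint
$e$-subsets of $K(v)$, and therefore
$$
|\pi_{uv}(C(u))\cap C(v)|\leq|\sigma_{uv}(C(u))\cap C(v)|=(b+e)-2e=b-e .
$$
By lemma~\ref{path}, the choice extends to the interior of each of these paths.
The interiors are disjoint and cover the remaining vertices of $J$. $\Box$

\medskip
For the opposite direction, let $K$ and $P$ be disjoint sets of colors with
$|K|=(n+1)g$ and $|P|=ng$. Suppose that $H$ has lists $T(v)\subseteq K$ of size
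$f(v)g$. Partition $K-T(v)$ into sets $Q_1(v),\ldots,Q_{n+1-f(v)}(v)$ of size
$g$. Define lists $L$ on $J$ by
\begin{equation}
\label{lists}
L(v)=K\ \mbox{ for } v\in V(H),\qquad L(v^i)=P\cup Q_i(v),\qquad
L(w)=K\cup P\ \mbox{ for all other } w.
\end{equation}
These lists have size $(n+1)g$ at the exposed vertices and $(2n+1)g$ elsewhere.
\begin{lemma}
\label{lower}
Let $t\geq 1$. If $J$ has a $tng$-fold choice from $L^t$, then $H$ has a
$tg$-fold choice from $T^t$.
\end{lemma}
{\bf Proof}\,
The lists $L^t$ arise from $T^t$ by the rule (\ref{lists}), with $tg$ in place
of $g$. We may therefore assume that $t=1$. Let $C$ be an $ng$-fold choice from
$L$, and put $D(v)=K-C(v)$ for $v\in V(H)$. Then $|D(v)|=g$. We use
lemma~\ref{walk} inside the set $K\cup P$, with $b=ng$, $e=g$ and $j=n-1$.

The set $K-Q_i(v)$ has size $ng$ and is disjoint from $C(v^i)$. Follow it by the
$2n-1$ sets chosen along the pendant path from $v^i$ to $v$. By
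lemma~\ref{walk}, $|(K-Q_i(v))\cap C(v)|\leq(n-1)g$. As $C(v)$ is an $ng$-subset
of $K$, it must contain $Q_i(v)$. This holds for every $i$, so
$D(v)\subseteq T(v)$.

If $uv$ is an edge of $H$, then lemma~\ref{walk} gives
$|C(u)\cap C(v)|\leq(n-1)g$. Hence $|D(u)\cup D(v)|\geq 2g$, which means that
$D(u)$ and $D(v)$ are disjoint. $\Box$

\medskip
The last lemma is the standard device of taking one copy for each precoloring,
used also in~\cite{DHS,GX,HL}.
\begin{lemma}
\label{copies}
Let $c\geq d$. Suppose that $J$ has lists which admit no $d$-fold choice, of
size at least $c-d$ at the exposed vertices and at least $c$ elsewhere. Then
$G_N$ is not $(c:d)$-choosable for $N=\binom{c}{d}^{n+1}$.
\end{lemma}
{\bf Proof}\,
Shorten the lists so that their sizes are exactly $c-d$ and $c$. Give each $p_i$
a list of $c$ new colors, and index the copies of $J$ by the $N$ ways of
choosing $d$-subsets $C_0,\ldots,C_n$ from these lists. In the copy indexed by
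$(C_0,\ldots,C_n)$ use the given lists, and add $C_i$ to the list of every
neighbor of $p_i$. All lists now have size $c$. A $d$-fold choice $C$ on $G_N$,
restricted to the copy indexed by $(C(p_0),\ldots,C(p_n))$, would use none of
the added colors. This contradicts the assumption. $\Box$

\medskip
\noindent
{\bf Proof of Theorem~\ref{main}}\,
Since $2n+1$ and $n$ are coprime, there are positive integers $e$ and $g$ with
$$
(a,b)=((2n+1)e,\,ne),\qquad (c,d)=((2n+1)g,\,ng),
$$
and $g$ does not divide $e$. Take $H$, $f$ and $T$ from theorem~\ref{core}. As
$n+1\geq 4$, we have $f\leq n+1$, and all the lists $T(v)$ lie in a set $K$ of
size $(n+1)g$. By lemma~\ref{upper}, every $G_N$ is $(a:b)$-choosable. By
lemma~\ref{lower}, the lists (\ref{lists}) admit no $d$-fold choice. Their size
is $c-d$ at the exposed vertices and $c$ elsewhere, so by lemma~\ref{copies}
some $G_N$ is not $(c:d)$-choosable.

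It remains to find the girth. The graph $G_N-p_0$ is obtained from a simple
graph by replacing every edge by a path of length $2n-1$. Its cycles have length
at least $3(2n-1)$, and any two neighbors of $p_0$ are at distance at least
$2n-1$ in it. Thus every cycle of $G_N$ has length at least $2n+1$. The path
replacing an edge of $H$, together with $p_0$, forms a cycle of exactly this
length. $\Box$

\medskip
\noindent
{\bf Proof of Corollary~\ref{plusone}}\,
Apply theorem~\ref{main} with $n=b$, $a=2b+1$, $c=am$ and $d=bm$. $\Box$

\medskip
\noindent
{\bf Proof of Corollary~\ref{sharp}}\,
If $b\leq a<2b$, an $(a:b)$-choosable graph has no edges, and so it is
$(am:bm)$-choosable. The case $a=2b$ is theorem~\ref{known}. For $a=2b+1$ and
$b\geq 3$, a counterexample is given by corollary~\ref{plusone}. For $b=1$, it
is proved in~\cite{GX,HL} that for every $m\geq 2$ some $3$-choosable graph is
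not $(3m:m)$-choosable. $\Box$

\section{Longer lists}

The obstruction of the previous section holds for all the lists $L^t$. We show
by linear programming that it survives a linear increase in the list sizes.

\medskip
\noindent
{\bf Proof of Theorem~\ref{slack}}\,
Write $(a,b)=((2n+1)e,ne)$, and put $g=e+1$, $a_0=(2n+1)g$ and $b_0=ng$. Take
$H$, $f$ and $T$ from theorem~\ref{core}, and define $J$, $G_N$ and $L$ as in
the previous section. By lemma~\ref{upper}, every $G_N$ is $(a:b)$-choosable.

For every color $\alpha$, let ${\cal I}_\alpha$ be the family of independent
sets of $J$, including the empty set, all of whose vertices have $\alpha$ in
their list $L$. Let $\lambda$ be the maximum of
$$
\min_{v\in V(J)}\ \sum_{\alpha}\ \sum_{I\in{\cal I}_\alpha,\ v\in I}
\mu(\alpha,I)
$$
over all nonnegative weights $\mu$ with
$\sum_{I\in{\cal I}_\alpha}\mu(\alpha,I)=1$ for every $\alpha$. This is a linear
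program with integer coefficients, so it has a rational optimal solution. Let
$q$ be a common denominator of its entries. Giving $q\mu(\alpha,I)$ of the $q$
copies of $\alpha$ to the vertices of $I$, for all $\alpha$ and $I$, provides
every vertex with at least $q\lambda$ colors from $L^q$, and adjacent vertices
with disjoint sets. By lemma~\ref{lower} and theorem~\ref{core}, there is no
$qb_0$-fold choice from $L^q$. Hence $\lambda<b_0$.

Conversely, given a $k$-fold choice from $L^t$, let $\mu(\alpha,I)$ be the
fraction of the $t$ copies of $\alpha$ which are used on exactly the set $I$.
These weights show that
\begin{equation}
\label{bound}
k\leq\lambda t .
\end{equation}

Put $\epsilon=\frac12(1-\lambda/b_0)$, so that $0<\epsilon\leq\frac12$, and
choose $d_0>(a_0+1)/\epsilon$. Let $c$ and $d$ be as in the theorem, and put
$$
t=\lfloor d/b_0\rfloor\geq 1,\qquad \ell=\lceil\epsilon d\rceil+a_0 .
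$$
Add $\ell$ new colors to every list of $L^t$. A vertex which is not exposed now
has
$$
a_0t+\ell\geq\left(\frac{a_0}{b_0}+\epsilon\right)d\geq c
$$
colors. An exposed vertex has $b_0t\leq d$ fewer, and so at least $c-d$. A
$d$-fold choice from these lists would contain a $(d-\ell)$-fold choice from
$L^t$. However,
$$
d-\ell\geq(1-\epsilon)d-a_0-1>(1-2\epsilon)d=\frac{\lambda d}{b_0}\geq\lambda t,
$$
contrary to (\ref{bound}). By lemma~\ref{copies}, some $G_N$ is not
$(c:d)$-choosable. $\Box$

\end{document}
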